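\documentclass[a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\def\ph{\varphi}
\def\ps{\psi}
\def\De{\Delta}
\def\p{\partial}
\def\inv{^{-1}}
\def\R{{\mathbb R}}
\let\on=\operatorname
\let\mc=\mathcal

\title[Equivariant Maps between Sobolev Spaces]{A Short Proof of the
Regularity of Equivariant Maps between Sobolev Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bruveris proved that a $C^k$-map $F : H^q \to H^q$ commuting with
diffeomorphisms restricts to a $C^{k-l}$-map $H^{q+l} \to H^{q+l}$ for
$0 \leq l \leq k$. We give a short proof, which covers $\R^d$ and compact
manifolds at once. On $H^{q+1}$ we express $F$ by an explicit formula in
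terms of $F$, $DF$ and fixed bounded linear operators. The theorem then
follows from the chain rule.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with a regularity principle that comes from
geometric hydrodynamics. Following Arnold \cite{Arnold}, one regards the
motion of an ideal fluid as a geodesic on a group of diffeomorphisms. Ebin
and Marsden \cite{EM} constructed these geodesics in the Sobolev class $H^q$
and deduced from right-invariance that any additional regularity of the
initial data persists. Their argument has since been adapted to many other
geodesic equations; see for example \cite{EK}, \cite[App.~A]{BBM} and
\cite[App.~B]{BHM}.

Bruveris \cite{Bruveris} showed that the principle applies to every
equivariant map, and that it also controls how smoothly the map depends on
its argument. Our aim is a simpler proof of his two theorems. We write
$\mc D^q$ for the group of diffeomorphisms of class $H^q$; on $\R^d$ this
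means that $\ph - \on{Id} \in H^q$.

\begin{theorem*}[Bruveris]
Suppose that $q > \frac d2 + 1$ and that
$F : H^q(\R^d,\R^n) \to H^q(\R^d,\R^m)$ is of class $C^k$, with
$F(u \circ \ph) = F(u) \circ \ph$ for all $u$ and all
$\ph \in \mc D^q(\R^d)$. For each $0 \leq l \leq k$ it restricts to a
$C^{k-l}$-map $H^{q+l}(\R^d,\R^n) \to H^{q+l}(\R^d,\R^m)$.
\end{theorem*}

In the second theorem $M$, $N$ and $P$ are smooth finite-dimensional
manifolds without boundary, and $M$ is compact of dimension $d$.

\begin{theorem*}[Bruveris]
Suppose that $q > \frac d2 + 1$ and that $F : H^q(M,N) \to H^q(M,P)$ is of
class $C^k$, with $F(u \circ \ph) = F(u) \circ \ph$ for all $u$ and all
$\ph \in \mc D^q(M)$. For each $0 \leq l \leq k$ it restricts to a
$C^{k-l}$-map $H^{q+l}(M,N) \to H^{q+l}(M,P)$.
\end{theorem*}

Both the original proof and ours begin with the differentiated form of
equivariance, which on $\R^d$ reads $\p_j F(u) = DF(u).\p_j u$. In
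\cite{Bruveris} a localised version of this identity serves to estimate
$F(u) - F(v)$. Two families of estimates are carried through an induction on
$k$ and applied to the higher derivatives of $F$, and differentiability is
recovered at the end from an extension lemma. We use the identity to solve
for $F(u)$ instead:
\begin{equation}
\label{eq:intro}
F(u) = (1-\De)\inv \Big( F(u) - \sum_{j=1}^d \p_j \big( DF(u).\p_j u \big)
\Big)\,.
\end{equation}
By the chain rule the right hand side is a $C^{k-1}$-map from $H^{q+1}$ to
$H^{q+1}$. This is the case $l=1$, and repeating it gives every $l$.

No nonlinear estimates and no extension lemma are needed. Moreover, by
density it suffices to check \eqref{eq:intro} on test functions. We can
therefore do without the theorem of \cite{IKT} on the differentiability of
$(u,\ph) \mapsto u \circ \ph$, on which the original proof relies, and
without its locally finite cover of $\R^d$. For vector-valued functions only
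the linear theory of Sobolev spaces is used.

The ingredients themselves are known. Differentiating the equivariance along
flows is the idea of \cite[Sect.~12]{EM}. Measuring regularity with the
operator $1-\De$ is classical, also for group representations \cite{Nelson},
and spaces of differentiable vectors are described through their derivatives
at the identity in \cite{BHMhalf}. The passage to manifold-valued functions
by tubular neighbourhoods is taken from \cite[Sect.~4]{Bruveris}. What we add
is the use of \eqref{eq:intro} in place of the estimates.

Sect.~\ref{sec:linear} contains the linear preliminaries. The first theorem
is a special case of Thm.~\ref{thm:vector} and the second of
Thm.~\ref{thm:manifold}. These include the versions for maps on open subsets
given in \cite{Bruveris}, and Cor.~\ref{cor:smooth} treats $C^\infty$-maps.

\subsection*{Note}
Sobolev orders are real numbers, while $k$ and $l$ are nonnegative integers.
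Differentiability of maps between Banach spaces is understood in the sense of
Fr\'echet, and $\mc L(E,E')$ is the space of bounded linear maps. Differential
operators act on vector-valued functions componentwise.

\section{Derivatives in Sobolev Spaces}
\label{sec:linear}

Let $M$ be either $\R^d$ or a compact $d$-dimensional manifold without
boundary. Embed $M$ in some $\R^A$, by the identity map if $M = \R^d$, and give
it the induced metric and the Laplacian $\De = \on{div}\on{grad}$. Let $X_j$ be
the orthogonal projection to $TM$ of the $j$-th standard basis vector of
$\R^A$. We regard the vector field $X_j$ as a differential operator and set
$X_j^\ast w = -\on{div}(w X_j)$. On $\R^d$ we simply have $X_j = \p_j$ and
$X_j^\ast = -\p_j$.

We use the following textbook properties of $H^s = H^s(M,\R^n)$, $s \in \R$;
see \cite[Ch.~4]{Taylor} and \cite[\S\S 7--8]{Shubin}.
\begin{enumerate}
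\item[(a)] The inclusion $H^{s+1} \subseteq H^s$ is bounded and $C_c^\infty$
is dense in $H^s$.
\item[(b)] For $s > \frac d2 + 1$ the elements of $H^s$ are $C^1$-functions,
and evaluation at a point is a bounded linear map on $H^s$.
\item[(c)] The operators $X_j, X_j^\ast : H^{s+1} \to H^s$ are bounded and
$1-\De : H^{s+2} \to H^s$ is an isomorphism.
\end{enumerate}
By (a) and (c) the operators
\[
R_0 = (1-\De)\inv\,, \qquad R_j = (1-\De)\inv X_j^\ast\,,
\quad 1 \leq j \leq A\,,
\]
are bounded from $H^s$ to $H^{s+1}$ for every $s$. They reconstruct a function
from itself and its first derivatives.

\begin{lemma}
\label{lem:reconstruct}
Every $w \in H^s$ satisfies $w = R_0 w + \sum_{j=1}^A R_j X_j w$.
\end{lemma}

\begin{proof}
For a smooth real-valued function $f$, expand $\on{grad} f$ in the standard
basis of $\R^A$ and project to $TM$. This gives
$\on{grad} f = \sum_j (X_j f) X_j$. Taking the divergence we find the identity
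of differential operators $1 - \De = 1 + \sum_j X_j^\ast X_j$. Apply it to $w$
and then apply $(1-\De)\inv$.
\end{proof}

\section{Equivariant Maps on $H^q(M,\R^n)$}
\label{sec:vector}

We keep the setting of Sect.~\ref{sec:linear}. A map $F$, defined on a set $V$
of functions on $M$, will be called \emph{flow-equivariant} if
\[
F(u \circ \ps_t) = F(u) \circ \ps_t
\quad \text{whenever } u,\, u \circ \ps_t \in V\,,
\]
for the flow $\ps_t$ of each smooth, compactly supported vector field on $M$.
Such flows lie in $\mc D^q(M)$, so every $\mc D^q(M)$-equivariant map is
flow-equivariant.

\begin{theorem}
\label{thm:vector}
Suppose that $q > \frac d2 + 1$, that $V \subseteq H^q(M,\R^n)$ is open and
that $F : V \to H^q(M,\R^m)$ is a flow-equivariant $C^k$-map. For each
$0 \leq l \leq k$ it restricts to a $C^{k-l}$-map
$V \cap H^{q+l} \to H^{q+l}(M,\R^m)$.
\end{theorem}

\begin{proof}
It is enough to treat $l = 1 \leq k$. Indeed, $U = V \cap H^{q+1}$ is open in
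$H^{q+1}$ and $F|_U$ is flow-equivariant, so this case can be applied again
with $(q+1, k-1, U)$ in place of $(q,k,V)$, and so on.

{\bfseries Step 1.} For $u \in V \cap C_c^\infty$ we have
$X_j F(u) = DF(u).X_j u$. \\
Fix $x \in M$. Choose $\chi \in C_c^\infty(M)$ equal to $1$ on
$\on{supp} u \cup \{x\}$ and let $\ps_t$ be the flow of $\chi X_j$. The function
$(t,y) \mapsto u(\ps_t(y))$ is smooth and vanishes for $y$ outside the compact
set $\on{supp} \chi$. Since $\chi X_j u = X_j u$, Taylor's formula gives
\[
u \circ \ps_t = u + t X_j u + O(t^2)
\]
in every $C^r$-norm, and hence in $H^q$. For small $t$ we thus have
$u \circ \ps_t \in V$ and
\[
F(u \circ \ps_t)(x) = F(u)(\ps_t(x))\,.
\]
By (b) and the chain rule both sides are differentiable at $t=0$. The
derivative of the left side is $(DF(u).X_j u)(x)$ and, because $\chi(x) = 1$,
that of the right side is $(X_j F(u))(x)$.

{\bfseries Step 2.} The formula
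\[
G(u) = R_0 F(u) + \sum_{j=1}^A R_j \big( DF(u).X_j u \big)
\]
defines a $C^{k-1}$-map $G : U \to H^{q+1}$. \\
The map $u \mapsto (DF(u), X_j u)$ is $C^{k-1}$ from $U$ to
$\mc L(H^q,H^q) \times H^q$, and evaluation
$\mc L(H^q,H^q) \times H^q \to H^q$ is bounded and bilinear. So $F(u)$ and
$DF(u).X_j u$ are $C^{k-1}$-functions of $u \in U$ with values in $H^q$. The
operators $R_0, \dots, R_A : H^q \to H^{q+1}$ are bounded and linear.

{\bfseries Step 3.} $F = G$ on $U$. \\
For $u \in V \cap C_c^\infty$ this is Lem.~\ref{lem:reconstruct} with
$w = F(u)$, combined with Step~1. These $u$ are dense in $U$ by (a), and both
$F$ and $G$ are continuous as maps $U \to H^q$.
\end{proof}

\begin{remark}
\label{rem:q}
The bound on $q$ enters only through (b). Thm.~\ref{thm:vector} holds for all
$q \in \R$ if composition with $\ps_t$ is taken in the sense of distributions.
To see this, replace the point $x$ in Step~1 by a test function $f$ and let
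$\chi = 1$ on $\on{supp} u \cup \on{supp} f$. Then
$\langle F(u \circ \ps_t), f \rangle = \langle F(u), f_t \rangle$, where
$f_t = (f \circ \ps_{-t}) \on{Jac} \ps_{-t}$ is smooth in $(t,y)$ and supported
in $\on{supp} \chi$. As $\p_t|_{t=0} f_t = X_j^\ast f$, differentiation gives
$\langle DF(u).X_j u, f \rangle = \langle X_j F(u), f \rangle$.
\end{remark}

\section{Equivariant Maps on $H^q(M,N)$}
\label{sec:manifold}

Now let $M$ be compact and let $N$ and $P$ be smooth finite-dimensional
manifolds without boundary. For $s > \frac d2$ the set $H^s(M,N)$ is a smooth
Hilbert manifold, and for open $O \subseteq \R^a$ the manifold $H^s(M,O)$ is an
open subset of $H^s(M,\R^a)$. We need one standard fact, the same one that
makes the chart changes of these manifolds smooth.

\begin{lemma}[{\cite[App.~A]{BHM}; for integer $s$ see \cite{Palais}}]
\label{lem:left}
If $s > \frac d2$ and $g : N \to P$ is smooth, then $u \mapsto g \circ u$ is a
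$C^\infty$-map $H^s(M,N) \to H^s(M,P)$.
\end{lemma}

\begin{theorem}
\label{thm:manifold}
Suppose that $q > \frac d2 + 1$, that $V \subseteq H^q(M,N)$ is open and that
$F : V \to H^q(M,P)$ is a flow-equivariant $C^k$-map. For each
$0 \leq l \leq k$ it restricts to a $C^{k-l}$-map
$V \cap H^{q+l} \to H^{q+l}(M,P)$.
\end{theorem}

\begin{proof}
Choose embeddings $i_N : N \to \R^a$ and $i_P : P \to \R^b$, open tubular
neighbourhoods $N_0$ and $P_0$ of their images, and smooth maps
$r_N : N_0 \to N$ and $r_P : P_0 \to P$ with $r_N \circ i_N = \on{Id}$ and
$r_P \circ i_P = \on{Id}$. Set
\[
V_0 = \{ u \in H^q(M,N_0) \,:\, r_N \circ u \in V \}\,, \qquad
F_0(u) = i_P \circ F(r_N \circ u)\,.
\]
By Lem.~\ref{lem:left}, $V_0$ is open in $H^q(M,\R^a)$ and
$F_0 : V_0 \to H^q(M,\R^b)$ is $C^k$. It is flow-equivariant, because
composition on the left commutes with composition on the right. By
Thm.~\ref{thm:vector} it restricts to a $C^{k-l}$-map from $V_0 \cap H^{q+l}$ to
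$H^{q+l}(M,\R^b)$, whose values lie in the open subset $H^{q+l}(M,P_0)$. For
$u \in V$ we have $i_N \circ u \in V_0$ and
\begin{equation}
\label{eq:retract}
F(u) = r_P \circ F_0(i_N \circ u)\,,
\end{equation}
so the theorem follows from Lem.~\ref{lem:left} with $s = q+l$.
\end{proof}

With Rem.~\ref{rem:q} the same proof works for $q > \frac d2$. Finally we pass
to the Fr\'echet space $H^\infty = \bigcap_l H^{q+l}$, which equals $C^\infty$ when
$M$ is compact. Here a map is called smooth if its iterated directional
derivatives exist and are jointly continuous.

\begin{corollary}
\label{cor:smooth}
If the map $F$ in Thm.~\ref{thm:vector} or Thm.~\ref{thm:manifold} is of class
$C^\infty$, then it restricts to a smooth map
$V \cap H^\infty \to H^\infty(M,\R^m)$, respectively
$V \cap C^\infty \to C^\infty(M,P)$.
\end{corollary}

\begin{proof}
In the vector-valued case $F : V \cap H^\infty \to H^{q+l}$ is smooth for every
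$l$ by Thm.~\ref{thm:vector}, and $H^\infty$ is the projective limit of the spaces
$H^{q+l}$. In the manifold-valued case apply this to $F_0$ and use
\eqref{eq:retract}: left composition with a smooth map is smooth on manifolds
of $C^\infty$-mappings as well \cite[42.13]{KM}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arnold}
V.~Arnold, \emph{Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de
dimension infinie et ses applications \`a l'hydrodynamique des fluides
parfaits}, Ann. Inst. Fourier \textbf{16} (1966), 319--361.

\bibitem{BBM}
M.~Bauer, M.~Bruveris and P.~W.~Michor, \emph{$R$-transforms for Sobolev
$H^2$-metrics on spaces of plane curves}, Geom. Imaging Comput. \textbf{1}
(2014), 1--56. arXiv:1311.3526.

\bibitem{BHM}
M.~Bauer, P.~Harms and P.~W.~Michor, \emph{Fractional Sobolev metrics on spaces
of immersions}, Calc. Var. Partial Differential Equations \textbf{59} (2020),
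Paper No.~62. arXiv:1909.08657.

\bibitem{BHMhalf}
M.~Bauer, P.~Harms and P.~W.~Michor, \emph{Regularity and completeness of
half-Lie groups}, arXiv:2302.01631.

\bibitem{Bruveris}
M.~Bruveris, \emph{Regularity of maps between Sobolev spaces}, Ann. Global
Anal. Geom. \textbf{52} (2017), 11--24. We refer to the text of
arXiv:1602.06558.

\bibitem{EM}
D.~G.~Ebin and J.~Marsden, \emph{Groups of diffeomorphisms and the motion of an
incompressible fluid}, Ann. of Math. (2) \textbf{92} (1970), 102--163.

\bibitem{EK}
J.~Escher and B.~Kolev, \emph{Right-invariant Sobolev metrics of fractional
order on the diffeomorphism group of the circle}, J. Geom. Mech. \textbf{6}
(2014), 335--372.

\bibitem{IKT}
H.~Inci, T.~Kappeler and P.~Topalov, \emph{On the regularity of the composition
of diffeomorphisms}, Mem. Amer. Math. Soc. \textbf{226} (2013), no.~1062.

\bibitem{KM}
A.~Kriegl and P.~W.~Michor, \emph{The Convenient Setting of Global Analysis},
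American Mathematical Society, 1997.

\bibitem{Nelson}
E.~Nelson, \emph{Analytic vectors}, Ann. of Math. (2) \textbf{70} (1959),
572--615.

\bibitem{Palais}
R.~S.~Palais, \emph{Foundations of Global Non-Linear Analysis}, Benjamin, 1968.

\bibitem{Shubin}
M.~A.~Shubin, \emph{Pseudodifferential Operators and Spectral Theory}, 2nd ed.,
Springer, 2001.

\bibitem{Taylor}
M.~E.~Taylor, \emph{Partial Differential Equations I: Basic Theory}, 2nd ed.,
Springer, 2011.

\end{thebibliography}

\end{document}
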